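\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,top=30mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\diam}{\operatorname{diam}}

\title{Linear Recoloring of Graphs Excluding a Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every fixed graph $H$, any two $(d+4)$-colorings of a $d$-degenerate $H$-minor-free graph are joined by a linear number of single-vertex recolorings, all intermediate colorings being proper. The known linear bound for general $d$-degenerate graphs needs $2d+2$ colors, and the quadratic one needs $\frac32(d+1)$ colors.

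For graphs of bounded treewidth, we show that $d+3$ colors are enough, which is best possible. Hence the conjecture of Bartier et al.\ that $d+3$ colors always give a linear diameter is true for graphs of bounded treewidth, and true up to one color in every proper minor-closed class. No bound on the maximum degree is needed.
\end{abstract}

\section{Introduction}

In a recoloring problem, we are given two colorings of a graph and we have to turn the first into the second by changing one vertex at a time, without ever creating a monochromatic edge. For sparse graphs, very few colors suffice to make this possible. The main question is how many more are needed to make it fast.

Throughout the paper, $G=(V,E)$ is a graph on $n$ vertices and all colorings are proper. The \emph{$k$-recoloring graph} $\C_k(G)$ has one vertex for each coloring $V\to\{1,\dots,k\}$, and two colorings are adjacent when they differ on a single vertex. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.

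If $G$ is $d$-degenerate and $k\geq d+2$, then $\C_k(G)$ is connected~\cite{CHJ,Dyer}. Cereceda~\cite{Cereceda} conjectured that its diameter is $O(n^2)$. For $k=d+2$ this order is attained by some chordal graphs~\cite{BJLPP}. Bartier et al.~\cite{Girth} conjectured that one more color always suffices for a linear bound: $\diam(\C_k(G))=O(n)$ whenever $d$ is fixed and $k\geq d+3$.

Both conjectures are open. Bousquet and Perarnau~\cite{BP} proved that the diameter is at most $(d+1)n$ when $k\geq 2d+2$. They also obtained a polynomial bound when the maximum average degree is at most $k-1-\varepsilon$, which was later improved in~\cite{Feghali,ZhengLu}. Bousquet and Heinrich~\cite{BH} showed that the diameter is $O(n^{d+1})$ for $k\geq d+2$, and $O(n^2)$ for $k\geq\frac32(d+1)$.

More is known under structural assumptions. For graphs of treewidth $w$, the diameter is at most quadratic when $k\geq w+2$~\cite{BB}, and it is linear when $w=2$ and $k=5$~\cite{BBH}. In these results the number of colors is governed by the treewidth, which can be much larger than the degeneracy. Bousquet and Bartier~\cite{Chordal} obtained a linear bound with $d+4$ colors for chordal graphs of bounded maximum degree, and Dvo\v{r}\'ak and Feghali~\cite{DF} obtained one with $10$ colors for planar graphs.

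\paragraph{Our results.}
We show that an absolute number of spare colors is enough in every proper minor-closed class. Only the multiplicative constant depends on the class.

\begin{theorem}\label{thm:tw}
For every $w$ there exists $c=c(w)$ such that, for every $d$-degenerate graph $G$ of treewidth at most $w$ and every $k\geq d+3$, we have $\diam(\C_k(G))\leq cn$.
\end{theorem}

\begin{theorem}\label{thm:minor}
For every graph $H$ there exists $c=c(H)$ such that, for every $d$-degenerate $H$-minor-free graph $G$ and every $k\geq d+4$, we have $\diam(\C_k(G))\leq cn$.
\end{theorem}

The graphs of~\cite{BJLPP} have treewidth $d$, so the number of colors in Theorem~\ref{thm:tw} is optimal, and the one in Theorem~\ref{thm:minor} is off by at most one. In particular, Cereceda's conjecture holds in every proper minor-closed class for all $k$ except possibly $d+2$ and $d+3$. We do not settle either conjecture for general degenerate graphs, and we obtain no new bound for $k=d+2$.

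The proofs go as follows. Fix a degeneracy ordering. With $d+2+m$ colors, each vertex can afford to give up $m$ of them. In Section~\ref{sec:barriers} we show that the diameter is linear if, for each color, the vertices giving up this color block most of the long increasing paths. We call such a set a \emph{barrier}. It remains to find $k$ barriers with small overlap. In Section~\ref{sec:tw} we construct pairwise disjoint barriers in graphs of bounded treewidth, and more generally we glue barriers along tree decompositions. In Section~\ref{sec:minor} we obtain overlap two for graphs excluding a minor. Section~\ref{sec:final} contains some consequences and a limitation of the method.

\section{Recoloring with barriers}\label{sec:barriers}

We start with some notation. An \emph{ordered graph} is a graph with a total order on its vertices, which is inherited by its subgraphs. The \emph{parents} of a vertex are its earlier neighbors. The graph is \emph{$d$-ordered} if every vertex has at most $d$ parents. A graph is $d$-degenerate if and only if it can be $d$-ordered. In an ordered graph, \emph{a path always means an increasing path}: each vertex is a parent of the next one. A single vertex is a path. The \emph{inner} vertices of a path are those other than its ends.

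Let $S$ be a random set of vertices. We denote by $p_{G,S}(u,v)$ the probability that $G$ contains a path from $u$ to $v$ with no inner vertex in $S$. For $0<\theta\leq1$, we say that $S$ is a \emph{$(\theta,K)$-barrier} of $G$ if
\[
\sum_{u\in V(G)}p_{G,S}(u,v)^\theta\leq K\qquad\text{for every } v\in V(G)\;.
\]
The exponent $\theta$ will let us combine events that are not independent. We often use the inequalities $(\sum_i x_i)^\theta\leq\sum_i x_i^\theta$ and $\Prob(E_1\cap\dots\cap E_j)\leq\prod_i\Prob(E_i)^{1/j}$.

\begin{theorem}\label{thm:criterion}
Let $G$ be a $d$-ordered graph and let $k\geq d+m+2$. Suppose that there are random sets $S_1,\dots,S_k$, defined on a common probability space, such that each $S_c$ is a $(1/k,K)$-barrier of $G$ and every vertex always lies in at most $m$ of them. Then $\diam(\C_k(G))\leq 2(3kK)^k\,n$.
\end{theorem}

The proof relies on a recursion on the number of colors, in which we set aside a greedily chosen color class. This idea is used in~\cite{BP,Feghali}, and its version with lists is due to Bousquet and Heinrich~\cite{BH}. What we add is a choice of the intermediate colorings that keeps track of where the recolorings take place.

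Fix an ordered graph $G$ and a list $L(v)\subseteq\{1,\dots,k\}$ for each vertex $v$. Write $u\leadsto v$ if there are a path from $u$ to $v$ and a color which belongs to the lists of all its inner vertices. This relation is reflexive. Let $w_j(u,v)$ be the number of sequences $u=x_0\leadsto x_1\leadsto\dots\leadsto x_j=v$. Note that $w_j(u,v)$ is non-decreasing in $j$.

Let $G'$ be an induced subgraph of $G$ and let $C$ be a set of colors. We consider colorings of $G'$ with colors in $C$, which are not required to respect the lists. Such a coloring is \emph{greedy at $v$} if $v$ has the smallest color of $L(v)\cap C$ that does not appear on its parents in $G'$. A final segment $W$ of $V(G')$ is \emph{roomy} if, for every $v\in W$, the size of $L(v)\cap C$ exceeds the number of parents of $v$ in $G'$ by at least two. Every coloring of $G'-W$ then has a unique extension which is greedy on $W$.

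\begin{lemma}\label{lem:step}
Let $|C|=j\geq1$, let $W$ be a roomy final segment of $G'$, and let $\sigma$ and $\tau$ be colorings of $G'$ with colors in $C$, where $\sigma$ is greedy on $W$. In each of the following cases, $\sigma$ can be transformed into $\tau$ in $G'$, using only colors of $C$.
\begin{itemize}
\item[(a)] The set $W$ consists of the vertices after some vertex $u$, the colorings agree before $u$, and $\tau$ is greedy on $W$. Each vertex $v$ is then recolored at most $3^jw_j(u,v)$ times.
\item[(b)] The colorings agree outside $W$. Each vertex $v$ is then recolored at most $3^j\sum_{x\in X}w_j(x,v)$ times, where $X$ is the set of vertices of $W$ at which $\tau$ is not greedy.
\end{itemize}
\end{lemma}

\begin{proof}
For a given $j$, (a) implies (b). Indeed, for $x\in W$ let $\tau_x$ be the coloring which agrees with $\tau$ up to $x$ and is greedy after $x$. The sequence formed by $\sigma$ and the colorings $\tau_x$, in increasing order of $x$, ends with $\tau$. If $x\notin X$, then $\tau_x$ is equal to the previous coloring. If $x\in X$, we apply (a) with $u=x$.

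We prove (a) by induction on $j$. If $\sigma(u)=\tau(u)$ then $\sigma=\tau$, which covers the case $j=1$. Otherwise, let $a$ be the smallest color of $C$, and set $I=\sigma^{-1}(a)$ and $J=\tau^{-1}(a)$. A vertex $v\in W$ belongs to $I$ if and only if $a\in L(v)$ and no parent of $v$ is in $I$. So every $v\in W\setminus I$ with $a\in L(v)$ loses a parent when $I$ is deleted. Therefore, for the graph $G'-I$ and the colors $C\setminus\{a\}$, the segment $W\setminus I$ is roomy, and $\sigma$ is greedy on it. The same holds for $J$ and $\tau$.

If neither $\sigma(u)$ nor $\tau(u)$ is $a$, then $I=J$. We leave $I$ untouched and apply the induction hypothesis to $G'-I$.

By symmetry, we may now assume that $\sigma(u)=a\neq\tau(u)$. Let $D$ be the symmetric difference of $I$ and $J$. It contains $u$. Every other vertex of $D$ is in $W$, has $a$ in its list, and has a parent in $D$. Hence
\begin{equation}\label{eq:reach}
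u\leadsto x\quad\text{whenever $x$ is in $D$ or has a parent in $D$.}
\end{equation}
Define a coloring $\omega$ as follows. It agrees with $\tau$ outside $W$. The vertices of $W$ are then colored in order: those of $I\cap J$ receive $a$, and any other vertex $v$ receives the smallest color of $(L(v)\cap C)\setminus\{a\}$ absent from its parents. Such a color exists since $W$ is roomy. The coloring $\omega$ is proper and $\omega^{-1}(a)=I\cap J$.

Consider again $G'-I$ with the colors $C\setminus\{a\}$. There, $\omega$ agrees with $\sigma$ outside $W$. It is greedy at every $v\in W\setminus I$ which has no parent in $D$, since all the parents of such a vertex in $I$ have color $a$ in $\omega$. By (b) for $j-1$ colors and by~\eqref{eq:reach}, we can transform $\sigma$ into $\omega$ on $G'-I$, while $I$ keeps color $a$, recoloring each vertex $v$ at most
\[
3^{j-1}\sum_{x\,:\,u\leadsto x}w_{j-1}(x,v)=3^{j-1}w_j(u,v)
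\]
times. We then give to the vertices of $I\setminus J$ their colors in $\omega$, one by one. All these colorings are proper, since each is obtained from $\omega$ by giving color $a$ to a subset of $I$.

In the same way, $\tau$ can be transformed into $\omega$, first on $G'-J$ and then on $J\setminus I$. We perform this second sequence backwards. Since $w_j(u,v)\geq1$ for $v\in D$, each vertex $v$ is recolored at most $(2\cdot3^{j-1}+1)w_j(u,v)\leq3^jw_j(u,v)$ times in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $L(v)=\{c: v\notin S_c\}$. Every list has at least $d+2$ colors, so $V$ is roomy for $C=\{1,\dots,k\}$. By Lemma~\ref{lem:step}(b), every $k$-coloring is at distance at most $3^k\sum_{x,v}w_k(x,v)$ from the coloring which is greedy on $V$.

We have $\Prob(u\leadsto v)\leq\sum_cp_{G,S_c}(u,v)$, and so $\sum_u\Prob(u\leadsto v)^{1/k}\leq kK$ for every $v$. Setting $x_k=v$, we get
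\[
\mathbb{E}\sum_xw_k(x,v)\leq\sum_{x_0,\dots,x_{k-1}}\ \prod_{i=1}^k\Prob(x_{i-1}\leadsto x_i)^{1/k}\leq(kK)^k\;.
\]
Thus, for some outcome, all the $k$-colorings are within distance $(3kK)^kn$ of a single one.
\end{proof}

Our constructions also need the barriers to be sparse. We say that a class of graphs $\G$ has \emph{load $m$} if, for all integers $d,k\geq1$ and all $\theta,\eta\in(0,1]$, there exists $K$ such that every $d$-ordered graph whose underlying graph is in $\G$ has random sets $S_1,\dots,S_k$ with the following properties:
\begin{itemize}
\item each $S_c$ is a $(\theta,K)$-barrier;
\item every vertex always lies in at most $m$ of the sets;
\item every vertex lies in their union with probability at most $\eta$.
\end{itemize}

\begin{corollary}\label{cor:load}
Let $\G$ be a class of bounded degeneracy with load $m$. There exists $c$ such that $\diam(\C_k(G))\leq cn$ for every $d$-degenerate graph $G\in\G$ and every $k\geq d+m+2$.
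\end{corollary}

\begin{proof}
Suppose that all the graphs of $\G$ are $d_0$-degenerate. We may assume that $1\leq d\leq d_0$. If $k\geq2d_0+2$, the diameter is at most $(d_0+1)n$ by~\cite{BP}. Theorem~\ref{thm:criterion} applies to each of the finitely many remaining pairs $(d,k)$.
\end{proof}

\section{Linear diameter with \texorpdfstring{$d+3$}{d+3} colors for bounded treewidth}\label{sec:tw}

Let $(T,(B_t)_{t\in V(T)})$ be a tree decomposition of $G$. The \emph{adhesion set} of an edge $st$ of $T$ is $B_s\cap B_t$, and the \emph{adhesion} of the decomposition is the largest size of such a set. The \emph{torso} of $t$ is obtained from $G[B_t]$ by turning the adhesion set of each edge incident to $t$ into a clique.

We first regroup the bags into regions, arranged in a rooted tree. Paths going towards the root will be stopped by sets of bounded size placed in each region. Paths going away from the root have to pass through many small separators, and they will be stopped by a sparse random set.

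\subsection{Regions}

Let $G$ be an ordered graph with a tree decomposition of adhesion at most $p$, where $p\geq 1$, and set $q=2p$. Let $R$ be a positive integer. For each vertex $x$, let $Y(x)$ be a set of vertices containing all the parents of $x$. In this section $Y(x)$ is just the set of parents, but larger sets will be needed in Section~\ref{sec:minor}.

Let $Q$ be a subtree of $T$ such that at most two edges of $T$ leave $Q$. Let $V_Q$ be the set of vertices that appear only in bags of $Q$, and let $A_Q$ be the union of the adhesion sets of the edges leaving $Q$. Define
\[
X_Q^0=A_Q,\qquad X_Q^{i+1}=X_Q^i\cup\Big(V_Q\cap\bigcup_{x\in X_Q^i}Y(x)\Big),\qquad U_Q=X_Q^R\setminus A_Q\;.
\]
For each vertex of $U_Q$, mark one node of $Q$ whose bag contains it. Also mark the ends in $Q$ of the edges leaving $Q$, or an arbitrary node if $Q=T$. Let $Q^\circ$ be the smallest subtree containing the marked nodes. Let $M_Q$ consist of the marked nodes and of the nodes of degree at least three in $Q^\circ$. Finally, let $P_Q$ be the set of vertices of $V_Q$ that appear in a bag of $M_Q$.

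Consider a component $Q'$ of $Q-M_Q$. Every edge leaving $Q'$ goes to $M_Q$. There are at most two such edges, as otherwise $Q'$ would contain a node of degree at least three in $Q^\circ$. If there are two, both belong to $Q^\circ$. We call these components the \emph{children} of $Q$, and we repeat the construction in each of them. Starting from $Q=T$, we obtain a rooted tree whose nodes are called \emph{regions}. The following properties are direct consequences of the definitions.
\begin{itemize}
\item[(R1)] The sets $P_Q$ partition $V(G)$ (some may be empty). The set $V_Q$ is the disjoint union of $P_Q$ and of the sets $V_{Q'}$, for $Q'$ a child of $Q$.
\item[(R2)] The set $A_Q$ has at most $q$ vertices, is disjoint from $V_Q$, and contains every neighbor of $V_Q$ outside $V_Q$. It is empty for the root, and $A_{Q'}\subseteq P_Q\cup A_Q$ for every child $Q'$ of $Q$.
\item[(R3)] We have $U_Q\subseteq P_Q$, $|U_Q|\leq q(1+\max_x|Y(x)|)^R$ and $|M_Q|\leq2|U_Q|+4$.
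\end{itemize}
By (R2), there is no edge between $V_{Q'}$ and $V_{Q''}$ if $Q'$ and $Q''$ are distinct children of a region. The \emph{home} of a vertex $x$ is the region $Q$ such that $x\in P_Q$.

Let $\Gamma$ be the digraph on the regions with an arc $Q\to Q'$ whenever $A_Q$ meets $P_{Q'}$. Its out-degrees are at most $q$. By (R2), if $Q\to Q'$ then $Q'$ is a proper ancestor of $Q$, and
\begin{equation}\label{eq:between}
Q''\to Q'\quad\text{for every region $Q''$ strictly between $Q$ and $Q'$.}
\end{equation}
The next count is essentially due to Pilipczuk and Siebertz~\cite{PS}. We include its proof for completeness.

\begin{lemma}\label{lem:count}
At most $\binom{q+r}{q}$ regions are at distance at most $r$ from a given region in $\Gamma$.
\end{lemma}

\begin{proof}
We prove this by induction on $q+r$, for every digraph of out-degree at most $q$ on a rooted path whose arcs go upwards and satisfy~\eqref{eq:between}. Let $Q$ be the starting node. The statement is clear if $r=0$ or if $Q$ has no out-neighbor. Otherwise, let $Q'$ be its highest out-neighbor.

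The nodes from $Q$ up to $Q'$, excluding $Q'$, all have an arc to $Q'$. So they induce a digraph of out-degree at most $q-1$, and at most $\binom{q-1+r}{q-1}$ of them are within distance $r$ of $Q$. A walk from $Q$ needs at least two steps to get strictly above $Q'$. By~\eqref{eq:between}, its first node strictly above $Q'$ is an out-neighbor of $Q'$. So all the other nodes to be counted are within distance $r-1$ of $Q'$, and there are at most $\binom{q+r-1}{q}$ of them. These two bounds add up to $\binom{q+r}{q}$.
\end{proof}

The following lemma deals with the paths going away from the root.

\begin{lemma}\label{lem:down}
Let $S$ be a random set of vertices, and let $\theta\in(0,1]$, $\lambda\in(0,1)$ and $K$ be such that:
\begin{itemize}
\item[(i)] for every region $Q$ and every $a\in P_Q$, we have $\sum_{u\in V_Q}p_{G[V_Q],S}(u,a)^{\theta/2}\leq K$;
\item[(ii)] if $D_1,\dots,D_\ell$ are sets of at most $q$ vertices and no set $P_Q$ meets two of them, then the probability that $S$ contains none of the sets $D_j$ entirely is at most $\lambda^\ell$.
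\end{itemize}
Then $S$ is a $(\theta,K')$-barrier of $G$, where $K'$ only depends on $q$, $\theta$, $\lambda$ and $K$.
\end{lemma}

\begin{proof}
Fix a vertex $v$ with home $Q_0$. Consider a path from some vertex $u$ to $v$ with no inner vertex in $S$, and let $Q$ be the lowest region such that $V_Q$ contains the path. Then the path meets $P_Q$. The paths with $Q=Q_0$ are accounted for by (i). Otherwise, let $Q'$ be the child of $Q$ with $v\in V_{Q'}$, and let $a$ be the last vertex of the path in $P_Q$. Then $a\in A_{Q'}\cap P_Q$, and the following event $E_a$ occurs: there is a path from $a$ to $v$, with no inner vertex in $S$, all of whose vertices other than $a$ are in $V_{Q'}$.

\begin{claim}\label{cla:decay}
If $\Prob(E_a)>0$, then the distance $r$ from $Q_0$ to $Q$ in $\Gamma$ is finite and $\Prob(E_a)\leq\lambda^{r-1}$.
\end{claim}

To prove the claim, we define regions $Q_0,Q_1,\dots$ between $Q_0$ and $Q'$. Suppose that $Q_{j-1}$ is defined and that $a\notin A_{Q_{j-1}}$. Let $D_j=A_{Q_{j-1}}\cap V_{Q'}$. A path as in $E_a$ has to enter $V_{Q_{j-1}}$ from $A_{Q_{j-1}}$, so it has an inner vertex in $D_j$. In particular $D_j$ is not empty. Let $Q_j$ be the highest home of a vertex of $D_j$. It is strictly above $Q_{j-1}$ and not above $Q'$.

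As $a\in A_{Q'}$, the process stops at some $Q_\ell$ with $a\in A_{Q_\ell}$. Then $Q_0\to\dots\to Q_\ell\to Q$ in $\Gamma$, so $r\leq\ell+1$. The homes of the vertices of $D_j$ are strictly above $Q_{j-1}$ and not above $Q_j$, so (ii) applies to $D_1,\dots,D_\ell$. If $E_a$ occurs, then $S$ contains none of these sets entirely. This proves the claim.

\medskip
By the first paragraph of the proof,
\[
p_{G,S}(u,v)\leq p_{G[V_{Q_0}],S}(u,v)+\sum_{Q,a}\Prob(E_a)^{1/2}\,p_{G[V_Q],S}(u,a)^{1/2}\;,
\]
where a term is zero if $u$ is not in the corresponding subgraph. There are at most $q$ choices of $a$ for each $Q$. Using (i), Claim~\ref{cla:decay} and Lemma~\ref{lem:count}, we obtain
\[
\sum_up_{G,S}(u,v)^\theta\leq K+qK\sum_{r\geq1}\binom{q+r}{q}\lambda^{\theta(r-1)/2}\;,
\]
and this series converges.
\end{proof}

\subsection{Bands and sprinkling}

We now describe the two tools used to ensure (i) and (ii).

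\paragraph{Bands.}
Let $\rho$ be a positive integer, and construct the regions with $R=3k\rho+1$. Each region $Q$ independently chooses a uniform \emph{offset} $r_Q\in\{0,\dots,\rho-1\}$. For $1\leq c\leq k$, the \emph{$c$-th band} of $Q$ is
\[
X_Q^{i+3}\setminus X_Q^i,\qquad\text{where } i=3(kr_Q+c-1)\;.
\]
The bands of $Q$ are pairwise disjoint subsets of $U_Q\cap X_Q^{R-1}$. Each vertex lies in some band with probability at most $1/\rho$.

\begin{observation}\label{obs:band}
Consider a path that starts in $V_Q\setminus U_Q$ and leaves $V_Q$, and let $1\leq c\leq k$. Then it has a subpath, from a vertex $y$ to a vertex $x$ with $y\notin Y(x)$, which consists of inner vertices and is contained in the $c$-th band of $Q$.
\end{observation}

\begin{proof}
Let $i$ be as above. The first vertex of the path outside $V_Q$ is in $A_Q\subseteq X_Q^i$. Let $x$ be the vertex preceding the first vertex in $X_Q^i$. Up to $x$, the path lies in $V_Q\setminus X_Q^i$, and $x\in X_Q^{i+1}$. Let $y$ be the last vertex before $x$ which is not in $X_Q^{i+2}$. It exists since the path starts outside $X_Q^R$. As $y$ is a parent of a vertex of $X_Q^{i+2}$, it belongs to $X_Q^{i+3}$, and so it is not the first vertex of the path. The subpath from $y$ to $x$ lies in the band. Finally $y\notin Y(x)$, because $Y(x)\cap V_Q\subseteq X_Q^{i+2}$.
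\end{proof}

\paragraph{Sprinkling.}
Let $\eta\leq1/q$, and let $S'_1,\dots,S'_k$ be random sets such that each vertex lies in their union with probability at most $\eta/2$. Independently of everything else, each vertex draws at most one \emph{label}, each $c\in\{1,\dots,k\}$ being drawn with probability $\eta/2k$. We obtain $S_c$ by adding to $S'_c$ the vertices with label $c$ which are in none of $S'_1,\dots,S'_k$.

Each vertex lies in $\bigcup_cS_c$ with probability at most $\eta$, and each added vertex lies in only one set. A set $D$ of at most $q$ vertices avoids $\bigcup_cS'_c$ with probability at least $1/2$. Therefore, for every $c$,
\begin{equation}\label{eq:delta}
\Prob(D\subseteq S_c)\geq\delta:=\tfrac12(\eta/2k)^q\;.
\end{equation}

\subsection{Gluing along a tree decomposition}

\begin{lemma}\label{lem:glue}
Let $\G$ be a class with load $m\geq1$ which is closed under taking subgraphs, and let $p\geq1$. Let $\G'$ be the class of graphs having a tree decomposition of adhesion at most $p$ in which every torso becomes a graph of $\G$ after deleting at most $p$ vertices. Then $\G'$ has load $m$.
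\end{lemma}

\begin{proof}
Fix $d,k,\theta,\eta$, where we may assume that $\eta\leq1/q$. In this proof, \emph{bounded} means bounded in terms of these parameters, $p$ and $\G$. Let $G\in\G'$ be $d$-ordered, and call the deleted vertices of a torso its \emph{apices}. Construct the regions and the bands with $\rho=\lceil2/\eta\rceil$, where $Y(x)$ is the set of parents of $x$.

Fix a region $Q$. Let $Z_Q$ be the set of vertices of $P_Q$ which are in $U_Q$, or are apices of a node of $M_Q$, or are in the adhesion set of an edge of $Q^\circ$ incident to $M_Q$. Since $Q^\circ$ is a subdivision of a tree with node set $M_Q$, there are at most $2|M_Q|$ such edges. By (R3), the size of $Z_Q$ is bounded. Every vertex of $P_Q\setminus Z_Q$ lies in exactly one bag of $M_Q$.

For distinct $x,y\in P_Q$, we say that $x$ \emph{feeds} $y$ if there is a path from $x$ to $y$ whose inner vertices are all in $V_Q\setminus P_Q$. Such inner vertices lie in $V_{Q'}$ for a single child $Q'$ of $Q$. So either $x$ is a parent of $y$, or $x,y\in A_{Q'}$ for a child $Q'$ such that $V_{Q'}$ contains a parent of $y$. Hence each vertex is fed by at most $dq$ vertices.

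\begin{claim}\label{cla:torso}
If $x,y\in P_Q\setminus Z_Q$ and $x$ feeds $y$, then $xy$ is an edge of the torso of a node of $M_Q$.
\end{claim}

Indeed, if $xy$ is an edge of $G$, then some bag of $Q$ contains both $x$ and $y$. If this is a bag of $M_Q$ we are done, and if it is a bag of a child $Q'$ then $x,y\in A_{Q'}$. So in all cases we may assume that $x,y\in A_{Q'}$ for some child $Q'$. Since $x\notin Z_Q$, only one edge leaves $Q'$. Thus $A_{Q'}$ is the adhesion set of an edge incident to $M_Q$, which proves the claim.

\medskip
For $t\in M_Q$, let $H_t$ be the graph on $(P_Q\cap B_t)\setminus Z_Q$ in which two vertices are adjacent if one feeds the other. It is a subgraph of the torso of $t$ which contains no apex of $t$, so it belongs to $\G$. With the order of $G$, it is $dq$-ordered. We choose $k$ random sets in $H_t$ as in the definition of the load, with parameters $\theta/2$ and $\eta/2$. They are $(\theta/2,K_0)$-barriers of $H_t$ for some bounded $K_0$. These choices are made independently for all $Q$ and $t$, and independently of the offsets.

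Let $S'_c$ be the union of the $c$-th bands of all the regions and of the $c$-th barriers of all the graphs $H_t$. The sets $U_Q$ and $V(H_t)$ are pairwise disjoint. So each vertex is in at most $m$ of the sets $S'_c$, and is in their union with probability at most $\eta/2$. Let $S_1,\dots,S_k$ be obtained by sprinkling. It only remains to check that $S=S_c$ satisfies the hypotheses of Lemma~\ref{lem:down}.

The intersections of $S$ with the different sets $P_Q$ are independent. So (ii) holds with $\lambda=1-\delta$, by~\eqref{eq:delta}.

For (i), fix $a\in P_Q$. For $y\in P_Q$, let $\pi(y)=p_{G[V_Q],S}(y,a)$. We first bound $\sum_{y\in P_Q}\pi(y)^{\theta/2}$. Let $N$ be the set consisting of $a$ and of the vertices which feed a vertex of $Z_Q$. Its size is at most $1+dq|Z_Q|$. Consider a path in $G[V_Q]$ from a vertex $y\in P_Q\setminus Z_Q$ to $a$, with no inner vertex in $S$. List its vertices in $P_Q$, stopping just before the first one in $Z_Q$ if there is one. Each listed vertex feeds the next. By Claim~\ref{cla:torso}, they form a path in a single graph $H_t$. This path ends in $N$ and has no inner vertex in the $c$-th barrier of $H_t$. Consequently,
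\[
\sum_{y\in P_Q}\pi(y)^{\theta/2}\leq|Z_Q|+|N|K_0\;.
\]
Consider now a path in $G[V_Q]$ from an arbitrary vertex $u$ to $a$, with no inner vertex in $S$. Let $y$ be its first vertex in $P_Q$. If $u\neq y$, then $u\in V_{Q'}$ for a child $Q'$ such that $V_{Q'}$ contains a parent of $y$. The path leaves $V_{Q'}$, and the $c$-th band of $Q'$ is contained in $S$. By Observation~\ref{obs:band}, $u\in U_{Q'}$. So $u$ belongs to a set which only depends on $y$ and has at most $1+d\max_{Q'}|U_{Q'}|$ vertices. Therefore
\[
\sum_{u\in V_Q}p_{G[V_Q],S}(u,a)^{\theta/2}\leq\Big(1+d\max_{Q'}|U_{Q'}|\Big)\big(|Z_Q|+|N|K_0\big)\;,
\]
which is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
The class whose only member is the graph with no vertices has load $1$. By Lemma~\ref{lem:glue} with $p=w+1$, so does the class of graphs of treewidth at most $w$. These graphs are $w$-degenerate, and we conclude with Corollary~\ref{cor:load}.
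\end{proof}

\section{Linear diameter with \texorpdfstring{$d+4$}{d+4} colors for excluded minors}\label{sec:minor}

A \emph{layering} of a graph is a partition $(V_i)_{i\in\mathbb Z}$ of its vertices, with empty parts allowed, such that every edge lies in one layer or joins two consecutive layers. The graph has \emph{layered treewidth} at most $p$ if it has a layering and a tree decomposition such that each bag has at most $p$ vertices in each layer. This property is closed under taking subgraphs, and any $\ell$ consecutive layers then induce a graph of treewidth less than $p\ell$.

We use the structure theorem of Robertson and Seymour~\cite{RS} in the following form. It is obtained by combining that theorem with the result of Dujmovi\'c, Morin and Wood~\cite{DMW} that almost-embeddable graphs without apices have bounded layered treewidth.

\begin{theorem}[\cite{DMW,RS}]\label{thm:structure}
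For every graph $H$ there exists $p$ such that every $H$-minor-free graph has a tree decomposition of adhesion at most $p$ in which every torso has layered treewidth at most $p$ after deleting at most $p$ vertices.
\end{theorem}

In view of Lemma~\ref{lem:glue}, it suffices to consider graphs of bounded layered treewidth. We will cover such a graph by two overlapping subgraphs of bounded treewidth. The main step is to show that the barriers of these two subgraphs can be kept out of each other's way.

\begin{lemma}\label{lem:two}
For all $d,k,p\geq1$ and $\theta,\eta\in(0,1]$ there exists $K$ with the following property. Let $G$ be a $d$-ordered graph, and let $G_1$ and $G_2$ be induced subgraphs of treewidth less than $p$. Then there are random sets $S_1,\dots,S_k\subseteq V(G)$, always pairwise disjoint, such that each vertex lies in their union with probability at most $\eta$, and each $S_c$ is a $(\theta,K)$-barrier of both $G_1$ and $G_2$.
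\end{lemma}

\begin{proof}
Fix tree decompositions of $G_1$ and $G_2$ with bags of size at most $p$. Let $q=2p$, assume that $\eta\leq1/q$, and set $\rho=\lceil4/\eta\rceil$ and $R=3k\rho+1$.

Construct the regions and the bands of $G_1$, taking for $Y(x)$ the set of parents of $x$ in $G_1$. Let $\Gamma_1$ be the corresponding digraph, and let $F$ be the union of all these bands. By (R3), the sets $U_Q$ of $G_1$ have size at most $b_1=q(1+d)^R$.

Let $g$ be an integer to be chosen later. For $x\in V(G_1)$, let $N_g(x)$ be the union of the sets $U_Q$, over the regions $Q$ at distance at most $g$ in $\Gamma_1$ from the home of $x$. For $x\notin V(G_1)$, let $N_g(x)=\emptyset$. These sets are not random, and by Lemma~\ref{lem:count} their size is at most $b_1\binom{q+g}{q}$. While this size is only polynomial in $g$, the probability that a path in $F$ escapes from them is exponentially small.

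\begin{claim}\label{cla:escape}
For every vertex $x$, the probability that $G[F]$ contains a path from a vertex outside $N_g(x)$ to $x$ is at most $2^{-g}$.
\end{claim}

Indeed, let $z\in F$ have home $Q$. Since $z\in X_Q^{R-1}$, each parent of $z$ in $G_1$ is in $U_Q$ or in $A_Q$. So, when we follow a path of $G[F]$ backwards from $x$, at each step either the home does not change or we move to a vertex of $A_Q$, where $Q$ is the current home. A vertex of $F\setminus N_g(x)$ has its home at distance more than $g$ from the home of $x$. Thus a path as in the claim yields vertices $x=z_0,z_1,\dots,z_{g+1}$ of $F$ such that each $z_j$ with $j\geq1$ belongs to the set $A_Q$ of the home $Q$ of $z_{j-1}$. There are at most $q^{g+1}$ such sequences. The vertices of a sequence have distinct homes, so they all lie in $F$ with probability at most $\rho^{-(g+1)}$. As $q/\rho\leq1/2$, the claim follows.

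\medskip
We now construct the regions and the bands of $G_2$, with independent offsets. This time, $Y(x)$ consists of the parents of $x$ in $G_2$ together with $N_g(x)\cap V(G_2)$. Recall that $R$ does not depend on $g$. By (R3), there is a bound $b\geq b_1$, polynomial in $g$, on the sizes of all the sets $P_Q$ of $G_1$ and of $G_2$. We choose $g$ large enough that
\begin{equation}\label{eq:g}
d(b+q)\,\big(b\,2^{-g}\big)^{\theta/(2b_1)}\leq\tfrac12\;.
\end{equation}

Let $S'_c$ consist of the $c$-th bands of $G_1$, and of the vertices of the $c$-th bands of $G_2$ that are not in $F$. These $k$ sets are pairwise disjoint, and each vertex is in their union with probability at most $2/\rho\leq\eta/2$. Let $S_1,\dots,S_k$ be obtained by sprinkling. We verify the hypotheses of Lemma~\ref{lem:down} for $S=S_c$, in both $G_1$ and $G_2$.

\paragraph{Condition (ii).}
Whether a vertex belongs to $S$ is determined by at most three independent variables: its label, and the offsets of the regions $Q$ of $G_1$ and of $G_2$ for which it belongs to $U_Q$. Each variable concerns at most $b$ vertices. So, among $\ell$ disjoint sets of at most $q$ vertices, each one shares a variable with at most $3qb$ others. We can thus select at least $\ell/(3qb+1)$ of them which involve pairwise disjoint sets of variables. By~\eqref{eq:delta}, (ii) holds with $\lambda=(1-\delta)^{1/(3qb+1)}$.

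\paragraph{Condition (i).}
Say that a region $Q$ of $G_2$ \emph{fails} if $G[F\cap U_Q]$ contains a path from a vertex $y$ to a vertex $x$ with $y\notin Y(x)$. By Claim~\ref{cla:escape}, this has probability at most $b\,2^{-g}$. Regions of $G_1$ never fail. In both graphs, Observation~\ref{obs:band} shows that if a path with no inner vertex in $S$ starts in $V_Q\setminus U_Q$ and leaves $V_Q$, then $Q$ fails.

The failures are determined by the offsets of $G_1$. The offset of a region of $G_1$ only affects the membership in $F$ of at most $b_1$ fixed vertices. Since the sets $U_Q$ of $G_2$ are disjoint, it is relevant to at most $b_1$ failures. Finner's inequality~\cite{Finner} states that if some events are determined by independent variables, and each variable is used by at most $b_1$ events, then the probability that they all occur is at most the product of their probabilities raised to the power $1/b_1$. Hence any $j$ distinct regions all fail with probability at most $(b\,2^{-g})^{j/b_1}$.

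Fix a region $Q_0$ of $G_1$ or $G_2$, and a vertex $a\in P_{Q_0}$. Consider a path in $G[V_{Q_0}]$ from a vertex $u\notin P_{Q_0}$ to $a$. Let $Q_0,Q_1,\dots,Q_j$ be the regions from $Q_0$ down to the home of $u$. For $1\leq i\leq j$, the path leaves $V_{Q_i}$, so $V_{Q_i}$ contains a parent of a vertex of $P_{Q_{i-1}}\cup A_{Q_{i-1}}$. There are thus at most $d(b+q)$ possibilities for $Q_i$ given $Q_{i-1}$, and at most $b\,(d(b+q))^j$ possibilities for $u$ given $j$. These possibilities do not depend on the random choices. If moreover the path has no inner vertex in $S$, then $Q_1,\dots,Q_{j-1}$ all fail. By~\eqref{eq:g},
\[
\sum_{u\in V_{Q_0}}p_{G[V_{Q_0}],S}(u,a)^{\theta/2}\leq b+\sum_{j\geq1}b\,\big(d(b+q)\big)^j\big(b\,2^{-g}\big)^{(j-1)\theta/(2b_1)}\leq b+2bd(b+q)\;.
\]
So (i) holds, and Lemma~\ref{lem:down} completes the proof.
\end{proof}

The next lemma uses the shifting technique of Baker~\cite{Baker}.

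\begin{lemma}\label{lem:layered}
For every $p\geq1$, the class of graphs of layered treewidth at most $p$ has load $2$.
\end{lemma}

\begin{proof}
Fix $d,k,\theta,\eta$, and let $G$ be a $d$-ordered graph of the class, with layering $(V_i)$. Let $\ell=\lceil2k/\eta\rceil$ and choose $s\in\{0,\dots,\ell-1\}$ uniformly at random. For $1\leq c\leq k$, let $W_c$ be the union of the layers $V_i$ with $i\equiv s+c\pmod\ell$. These sets are pairwise disjoint, and each vertex is in their union with probability $k/\ell\leq\eta/2$.

For $t\in\mathbb Z$, the $t$-th \emph{slab} is the union of the layers $V_i$ with $s+t\ell+1\leq i\leq s+(t+1)\ell+k$. Let $G_1$ be the subgraph induced by the odd slabs, and $G_2$ the one induced by the even slabs. Since $\ell>k$, two slabs of the same parity are disjoint and not adjacent. So $G_1$ and $G_2$ have treewidth less than $p(\ell+k)$. Given $s$, let $S_1,\dots,S_k$ be the sets provided by Lemma~\ref{lem:two} with parameters $\theta$ and $\eta/2$, and let $K$ be the corresponding constant.

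Every vertex lies in at most two of the sets $W_c\cup S_c$, and it lies in their union with probability at most $\eta$. A path with no inner vertex in $W_c$ is contained in the layers $V_i$ with $s+t\ell+c\leq i\leq s+(t+1)\ell+c$, for some $t$. It is therefore a path of $G_1$ or of $G_2$. Summing over the $\ell$ values of $s$ and over the two subgraphs, we see that $W_c\cup S_c$ is a $(\theta,2\ell K)$-barrier of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
By Theorem~\ref{thm:structure}, Lemma~\ref{lem:layered} and Lemma~\ref{lem:glue}, the class of $H$-minor-free graphs has load $2$. It has bounded degeneracy~\cite{Mader}, so Corollary~\ref{cor:load} applies with $m=2$.
\end{proof}

\section{Planar graphs and other sparse classes}\label{sec:final}

Planar graphs are $5$-degenerate. Theorem~\ref{thm:minor} thus gives a linear bound with one color fewer than in~\cite{DF}, though with a much larger constant. Our proof also covers classes which are not minor-closed.

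\begin{corollary}
For every $r$ there exists $c$ such that the following holds. If a $d$-degenerate graph $G$ can be drawn in the plane with at most $r$ crossings on each edge, then $\diam(\C_k(G))\leq cn$ for every $k\geq d+4$. In particular, planar graphs have linear recoloring diameter for every $k\geq9$.
\end{corollary}

\begin{proof}
These graphs have bounded layered treewidth~\cite{DEW}, and hence bounded degeneracy~\cite{DMW}. We apply Lemma~\ref{lem:layered} and Corollary~\ref{cor:load}.
\end{proof}

It is natural to ask whether sparse barriers exist in all degenerate graphs. They do not, so our constructions cannot be extended to the general case without a further idea.

\begin{proposition}
There is no $m$ such that the class of all graphs has load $m$.
\end{proposition}

\begin{proof}
By a construction of Schnitger~\cite{Schnitger}, there are $d$ and $\gamma\in(0,1)$, and arbitrarily large $d$-ordered graphs, in which the deletion of any set of at most $\gamma n$ vertices leaves a path with at least $n^{1/3}$ vertices. Suppose that such a graph has a $(1,K)$-barrier $S$ containing each vertex with probability at most $\gamma/2$. Let $S'$ be the set of the last vertices of the paths of $G-S$ with more than $2K/\gamma$ vertices. By Markov's inequality, each vertex is in $S'$ with probability at most $\gamma/2$. So $|S\cup S'|\leq\gamma n$ for some outcome. Deleting $S\cup S'$ shows that $n^{1/3}\leq2K/\gamma$, and hence $K$ cannot be independent of $n$.
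\end{proof}

We do not know whether graphs of bounded layered treewidth have load $1$. By Lemma~\ref{lem:glue}, a positive answer would prove the conjecture of Bartier et al.\ in every proper minor-closed class. When $k=d+2$, a vertex with $d$ parents has no color to give up. We leave this case of Cereceda's conjecture open, even for graphs whose treewidth is bounded but larger than $d$.

\end{document}
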